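\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\sph}[1]{\mathbb{S}^{#1}}
\renewcommand{\d}{\,{\rm d}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Stein--Tomas inequality for an arbitrary group of symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{42B10}
\keywords{Stein--Tomas inequality, symmetry, compact group, refined decoupling, block-radial functions, maximizers.}

\begin{abstract}
For every closed subgroup $G\subset O(d)$, we find the optimal range of the Stein--Tomas inequality for $G$-symmetric functions, endpoint included. It depends only on $d$ and the smallest dimension of an orbit on the sphere. Assuming the restriction conjecture, we determine all $G$-symmetric $L^p$--$L^q$ restriction estimates with $q\leq2$. For block-radial symmetry with any number of blocks, and for tori without fixed vectors, we determine those with $q\geq2$ unconditionally.
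\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, and let $\sigma$ be surface measure on $\sph{d-1}$. Stein's restriction conjecture in $\R^d$, which we call $\mathrm{RC}(d)$, asserts that
\begin{equation}\label{eq:R}
\|\widehat f\|_{L^q(\sph{d-1})}\leq C\|f\|_{L^p(\R^d)}
\end{equation}
for all $p,q\in[1,\infty]$ such that
\begin{equation}\label{eq:RC}
\frac1p>\frac{d+1}{2d}\quad\text{and}\quad\frac{d+1}p+\frac{d-1}q\geq d+1.
\end{equation}
The case $q=2$, $p\leq\frac{2(d+1)}{d+3}$ is the Stein--Tomas inequality \cite{St93,To75}, and $\mathrm{RC}(2)$ is a classical theorem \cite{CS72,Zy74}. Proofs in higher dimensions were announced in 2026. See \cite{OAI} for bounded data in $\R^3$, and \cite{Ch26}, which builds on further preprints of OpenAI, for the full range in every dimension. We have not verified these preprints, and so $\mathrm{RC}(d)$ appears as an explicit hypothesis wherever it is needed.

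\medskip

The second condition in \eqref{eq:RC} comes from concentration on a single cap, which symmetry may forbid. Mandel and Oliveira e Silva \cite{MO} proved that, for functions invariant under $O(d-k)\times O(k)$ with $2\leq k\leq d-2$, the Stein--Tomas range grows to $p\leq\frac{2(d+m)}{d+m+2}$, where $m=\min\{k,d-k\}$. Recently, Kinoshita, Lee, Oliveira e Silva and Shiraki \cite{KLOS} completed the $L^p$--$L^q$ theory for these groups. Both papers use Bessel functions to pass to a problem in the plane. No such reduction exists for a general group, which is the case treated here.

\subsection{Setting}
Let $G\subset O(d)$ be a closed subgroup. A function $f$ on $\R^d$ or $\sph{d-1}$ is \emph{$G$-symmetric} if $f\circ g=f$ for all $g\in G$. Set
\[
m=m(G):=1+\min_{\omega\in\sph{d-1}}\dim(G\omega).
\]
For example, $m=\min_jk_j$ for the block-radial group $O(k_1)\times\cdots\times O(k_n)$, and $m=k$ for the diagonal action of $O(k)$ on $(\R^k)^N$. A torus that fixes no nonzero vector has $m=2$.

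If $m=d$, then $G$ is transitive on the sphere. The symmetric functions are then the radial ones, and for these \eqref{eq:R} is well known to hold exactly when $p<\frac{2d}{d+1}$. We therefore assume $m\leq d-1$.

\subsection{Results}
The main theorem settles the case $q=2$ for every group. It is unconditional.

\begin{theorem}\label{thm:main}
Let $G\subset O(d)$ be a closed subgroup with $m\leq d-1$. The inequality
\begin{equation}\label{eq:ST}
\|\widehat f\|_{L^2(\sph{d-1})}\leq C(G,p)\|f\|_{L^p(\R^d)}
\end{equation}
holds for all $G$-symmetric $f$ if and only if $1\leq p\leq\frac{2(d+m)}{d+m+2}$.
\end{theorem}

Thus the Stein--Tomas range improves precisely when $G$ has no finite orbit on the sphere. As in \cite{MO}, the improvement yields maximizers, in particular at the classical exponent $p=\frac{2(d+1)}{d+3}$.

\begin{theorem}\label{thm:max}
Let $2\leq m\leq d-1$ and $1<p<\frac{2(d+m)}{d+m+2}$. Every $L^p$-normalized maximizing sequence of $G$-symmetric functions for \eqref{eq:ST} has a subsequence that converges in $L^p(\R^d)$ to a maximizer.
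\end{theorem}

For other values of $q$, the role of \eqref{eq:RC} is taken by
\begin{equation}\label{eq:Knapp}
\frac1p>\frac{d+1}{2d}\quad\text{and}\quad\frac{d+m}p+\frac{d-m}q\geq d+1.
\end{equation}

\begin{theorem}\label{thm:pq}
Let $G\subset O(d)$ be a closed subgroup with $2\leq m\leq d-1$. For \eqref{eq:R} to hold on $G$-symmetric functions, the conditions \eqref{eq:Knapp} are
\begin{itemize}
\item[(i)] necessary, for every $q$;
\item[(ii)] sufficient if $|q-2|<\varepsilon$, for some $\varepsilon=\varepsilon(d,m)>0$;
\item[(iii)] sufficient for all $1\leq q\leq2$, provided $\mathrm{RC}(d)$ holds.
\end{itemize}
\end{theorem}

By (iii), which includes the critical line, the classical conjecture implies its symmetric counterpart for all groups at once in the range $q\leq2$. For two families of groups we can treat every $q$.

\begin{theorem}\label{thm:full}
Let $d\geq4$, and let $G\subset O(d)$ be either
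\begin{itemize}
\item[(a)] $O(k_1)\times\cdots\times O(k_n)$, with $n\geq2$, $k_j\geq2$ and $\sum_jk_j=d$, or
\item[(b)] a torus that fixes no nonzero vector.
\end{itemize}
If $q\geq2$, then \eqref{eq:R} holds on $G$-symmetric functions if and only if \eqref{eq:Knapp} holds and
\begin{equation}\label{eq:HY}
\frac1p+\frac1q\geq1,\qquad(p,q)\neq\Big(\frac{2m}{m+1},\frac{2m}{m-1}\Big).
\end{equation}
The same is true for $q<2$, provided $\mathrm{RC}(n)$ holds in case {\rm(a)}, and $\mathrm{RC}(d)$ in case {\rm(b)}.
\end{theorem}

In case (a) the hypothesis involves only the number of blocks. Since $\mathrm{RC}(2)$ is known, the case $n=2$ recovers the main theorem of \cite{KLOS}. The problem with $n$ blocks was posed in \cite[\S1.3]{MO}.

We do not determine the range for a general group when $q\geq2+\varepsilon$. For large $q$ it is not a function of $d$ and $m$ alone; see Remark~\ref{rem:irr}.

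\subsection{Historical remarks}
Weth and Ye\c{s}il \cite{WY} studied weighted extension estimates for symmetric functions, and Mandel \cite{Ma} studied the restriction-extension operator on functions with two radial blocks. On compact manifolds, Ramacher \cite{Ra} obtained improved $L^p$ bounds for equivariant eigenfunctions when all orbits have the same dimension. His work, like ours, uses the classical principle that invariant functions concentrate in phase space where the momentum map vanishes.

Our main external tool is the decoupling theorem of Bourgain and Demeter \cite{BD}. Proposition~\ref{prop:dec} is a variant of the refined decoupling inequality of Guth, Iosevich, Ou and Wang \cite{GIOW}, found independently by Du and Zhang; weighted formulations appear in \cite{CIW,CLPY}. The Whitney decomposition, and the use of a bilinear gain to reach a critical line, are due to Tao, Vargas and Vega \cite{TVV}. Blair and Sogge \cite{BS} use them at the scale of wave packets, as we do. Lemma~\ref{lem:sum} is Bourgain's summation argument \cite{Bo}.

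For Theorem~\ref{thm:full}(a) we interpolate a lower-dimensional restriction theorem with an $L^2$ bound, as \cite{KLOS} does for $n=2$. Part (b) uses damping by curvature, in the spirit of Sogge and Stein \cite{SS}.

\subsection{Structure of the paper}
The wave packets of a symmetric function travel along lines that are almost perpendicular to the orbits. In \S\ref{sec:prelim} we show that few group elements move one such line close to another. In \S\ref{sec:weights} this fact controls the weights in a decoupling inequality. The result, in \S\ref{sec:main}, is a bilinear estimate that decays like a power of the angular separation. This decay absorbs the loss in decoupling and gives Theorem~\ref{thm:main} with its endpoint. Theorems~\ref{thm:max}, \ref{thm:pq} and \ref{thm:full} occupy \S\ref{sec:max}, \S\ref{sec:pq} and \S\ref{sec:full}.

\subsection{Notation}
We use $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\d x$. The Lie algebra $\mathfrak g$ of $G$ consists of antisymmetric matrices and carries the operator norm. The Haar probability measure of $G$ is $\mu$. Implicit constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $G$ and on fixed exponents, but never on functions or scales. For $\omega\in\sph{d-1}$ and $t>0$, set
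\[
|y|_{\omega,t}:=t\dist(y,\R\omega)+t^2|y|.
\]
Finally, $A_R:=\{x\in\R^d:R\leq|x|\leq2R\}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Duality}
Let $\E F(x):=\int_{\sph{d-1}}F(\omega)e^{ix\cdot\omega}\d\sigma(\omega)$. The averaging operator $P_G$ over $G$ is a self-adjoint projection, contracts every Lebesgue norm, and commutes with $\E$. Hence \eqref{eq:R} for $G$-symmetric $f$ is equivalent to
\begin{equation}\label{eq:E}
\|\E F\|_{L^r(\R^d)}\lesssim\|F\|_{L^s(\sph{d-1})},\qquad(r,s)=(p',q'),
\end{equation}
for $G$-symmetric $F$. Interpolation theorems are always applied after composition with $P_G$. Since $\sigma$ is finite and $|\E F|\leq\|F\|_1$, estimate \eqref{eq:E} survives any increase of $r$ or $s$. Set
\begin{gather*}
\alpha(r,s):=\frac12\Big(\frac{d+m}r+\frac{d-m}s-(d-1)\Big),\\
r_*:=\frac{2d}{d-1},\qquad r_G:=\frac{2(d+m)}{d+m-2},\qquad r_d:=\frac{2(d+1)}{d-1}.
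\end{gather*}
Then \eqref{eq:Knapp} reads $r>r_*$, $\alpha(r,s)\leq0$. We have $\alpha(r_*,r_*)=\alpha(r_G,2)=0$, and
\begin{equation}\label{eq:order}
\tfrac{2(d+1)}d<r_*<r_G<r_d\leq4\qquad\text{if }2\leq m\leq d-1.
\end{equation}

\subsection{Summation over annuli}
We will deduce \eqref{eq:E} from the estimates
\begin{equation}\label{eq:D}
\|\E F\|_{L^r(A_R)}\lesssim R^{\alpha(r,s)}\|F\|_s\qquad(R\geq1,\ F\text{ $G$-symmetric}).
\end{equation}

\begin{lemma}\label{lem:sum}
Suppose that \eqref{eq:D} holds for all $(\frac1r,\frac1s)$ in an open set $\mathcal U\subset(0,1)^2$. Then \eqref{eq:E} holds at every point of $\mathcal U$ with $\alpha(r,s)=0$ and $s\leq r$.
\end{lemma}

\begin{proof}
Take a point of $\mathcal U$ with $\alpha(r,s)=0$, and let $\|F\|_s=1$. For $\tilde r$ near $r$, Chebyshev's inequality gives
\[
|\{x\in A_R:|\E F(x)|>\lambda\}|\lesssim\lambda^{-r}\big(\lambda R^{\frac{d+m}{2r}}\big)^{r-\tilde r}.
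\]
Use a fixed $\tilde r<r$ when the bracket is at most $1$, and a fixed $\tilde r>r$ otherwise. The sum over dyadic $R$ is $O(\lambda^{-r})$, and $\E F$ is bounded on the unit ball. So $\E P_G$ maps $L^s$ to $L^{r,\infty}$ along $\mathcal U\cap\{\alpha=0\}$. As $m<d$, this line is parallel to neither axis. The Marcinkiewicz theorem \cite[Theorem~5.3.2]{BL} gives $L^s\to L^{r,s}$, and $L^{r,s}\subset L^r$ when $s\leq r$.
\end{proof}

\subsection{Lines and orbits}
The \emph{angular momentum} of a line $L=y+\R\omega$, with $|\omega|=1$, is
\[
J(L):=\sup\{|Xy\cdot\omega|:X\in\mathfrak g,\ \|X\|\leq1\}.
\]
It does not depend on the choice of $y\in L$, and $J(gL)=J(L)$ for $g\in G$. It vanishes on lines through the origin. The next lemma is the source of all the gain in \S\S\ref{sec:weights}--\ref{sec:pq}.

\begin{lemma}\label{lem:Haar}
Let $\eta>0$, and let $L,L'$ be lines with $J(L),J(L')\leq\eta$. Let $\Gamma$ be the set of $g\in G$ such that some point of $\{\frac12\leq|x|\leq4\}$ is within distance $\eta$ of both $gL$ and $L'$. Then $\mu(\Gamma)\lesssim\eta^{m-1}$.
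\end{lemma}

\begin{proof}
We may assume $m\geq2$. Fix $x_0$ in the annulus. The map $X\mapsto Xx_0$ on $\mathfrak g$ has rank $\dim(Gx_0)\geq m-1$. So there are $a>0$ and an $(m-1)$-dimensional subspace $\mathfrak m\subset\mathfrak g$ with $|Zx_0|\geq2a\|Z\|$ for $Z\in\mathfrak m$. Let $c>0$ be small in terms of $a$. By compactness we may replace the annulus by the closed ball $B$ of radius $c$ about $x_0$. We may also assume $\eta\leq c$.

Let $X,Y\in\mathfrak m$ have norm at most $c$, and suppose that $e^{-X}\Gamma$ meets $e^{-Y}\Gamma$. We claim that $Z:=X-Y$ satisfies $\|Z\|\lesssim\eta$. Set $h:=e^Xe^{-Y}$, so that
\[
h-I=(e^X-e^Y)e^{-Y}=Z+O(c\|Z\|).
\]
There is $g\in\Gamma$ with $hg\in\Gamma$. Hence there are $x_1,x_2\in gL$ and $x_1',x_2'\in L'$, all within $O(c)$ of $x_0$, such that $|x_1-x_1'|\leq2\eta$ and $|hx_2-x_2'|\leq2\eta$. Take the inner product of
\[
(h-I)x_2=(hx_2-x_2')+(x_2'-x_1')+(x_1'-x_1)+(x_1-x_2)
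\]
with $Zx_1$. The first and third terms on the right contribute $O(\eta\|Z\|)$. So does the fourth, because $J(gL)\leq\eta$. So does the second, because $J(L')\leq\eta$ and $Zx_1=Zx_1'+O(\eta\|Z\|)$. On the left, $(h-I)x_2=Zx_1+O(c\|Z\|)$ and $|Zx_1|\geq a\|Z\|$. The inner product is therefore at least $\frac12a^2\|Z\|^2$ for small $c$, and the claim follows.

For large $C$, choose $\gtrsim\eta^{1-m}$ points $X$ in the $c$-ball of $\mathfrak m$ that are $C\eta$-separated. The sets $e^{-X}\Gamma$ are then disjoint, and each has measure $\mu(\Gamma)$.
\end{proof}

Apply the lemma to lines through the origin. For every $G$-symmetric $F$ and $\omega_0\in\sph{d-1}$ we obtain
\begin{equation}\label{eq:cap}
\int_{|\omega-\omega_0|\leq\eta}|F|\d\sigma=\int|F(\omega)|\,\mu\{g:|g\omega-\omega_0|\leq\eta\}\d\sigma(\omega)\lesssim\eta^{m-1}\|F\|_1.
\end{equation}

\subsection{Orthogonality and Knapp's example}
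Fix $\phi\in C_c^\infty(\R^d)$. Let $t>0$, and let $(a_j)$ be points of $\R^d$, of which every ball of radius $t$ contains $O(1)$. Let $\Pi_j$ be the Fourier multiplier with symbol $\phi((\xi-a_j)/t)$. For $1\leq v\leq2$,
\begin{equation}\label{eq:orth}
\Big\|\sum_j\Pi_jh_j\Big\|_v\lesssim\big\|(\|h_j\|_v)_j\big\|_{\ell^v},\qquad
\big\|(\|\Pi_jh\|_{v'})_j\big\|_{\ell^{v'}}\lesssim\|h\|_{v'}.
\end{equation}
The first inequality follows by interpolation between $v=1$ and $v=2$, as in \cite[Lemma~6.1]{TVV}. The second is its dual.

\begin{proposition}\label{prop:nec}
Let $1\leq m\leq d-1$. If \eqref{eq:E} holds for all $G$-symmetric $F$, then $r>r_*$ and $\alpha(r,s)\leq0$.
\end{proposition}

\begin{proof}
The choice $F=1$ gives $r>r_*>2$, by the asymptotics of Bessel functions. Next, let $\mathcal O\subset\sph{d-1}$ be an orbit of dimension $m-1$, and let $F$ be the indicator function of its $t$-neighborhood in the sphere. Then $\|F\|_s\lesssim t^{(d-m)/s}$. Choose $\gtrsim t^{1-m}$ points $a_j\in\mathcal O$ that are $t$-separated, and $\phi\geq0$ supported in the unit ball with $\phi(0)=1$. For small $c$ we have $|\Pi_j\E F|\gtrsim t^{d-1}$ on the tube $\{|x|_{a_j,t}\leq c\}$, which has volume $\simeq t^{-d-1}$. By \eqref{eq:orth}, $\|\E F\|_r\gtrsim t^{d-1-(d+m)/r}$. Now let $t\to0$.
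\end{proof}

\section{Weighted estimates}\label{sec:weights}

In this section $2\leq m\leq d-1$, the radius $R$ is large, and
\[
\delta:=R^{-1/2},\qquad A^*:=\{R/2\leq|x|\leq4R\},\qquad W(x):=(1+|x|/R)^{-2}.
\]
The function $F$ is $G$-symmetric.

\subsection{Caps}
By a fixed partition of unity, it suffices to estimate $u:=\E(\chi F)$, where $\chi$ is smooth and supported in a ball of radius $\frac1{10}$ centered on the sphere. Choose coordinates $\xi=(\xi',\xi_d)$ in which the center is $e_d$. Fix $\phi_0\in C_c^\infty(\R^{d-1})$ whose integer translates sum to $1$, and set
\[
\chi_k(\xi):=\chi(\xi)\phi_0(\xi'/\delta-k),\qquad u_k:=\E(\chi_kF)\qquad(k\in\Z^{d-1}).
\]
Keep only those $k$ for which $\chi_k(\omega_k)\neq0$ at some point $\omega_k\in\sph{d-1}$.

A \emph{cube} $\tau$ is a dyadic cube in $\R^{d-1}$ of side $\rho$, with $1\leq\rho\lesssim\delta^{-1}$, that contains such a $k$. Set $u_\tau:=\sum_{k\in\tau}u_k$, and let $\omega_\tau$ be one of the points $\omega_k$, $k\in\tau$. The Fourier support of $u_\tau$ lies in a cap of radius $O(\rho\delta)$ about $\omega_\tau$. For fixed $\rho$, these caps have bounded overlap.

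Two cubes of equal side are \emph{neighbors} if their closures meet. For $\rho\geq2$, let $\mathcal P_\rho$ be the set of pairs of cubes of side $\rho$ that are not neighbors, but whose parents are. Let $\mathcal P_1$ be the set of all pairs of unit cubes whose parents are neighbors. Each cube occurs in $O(1)$ pairs, and
\begin{equation}\label{eq:Whitney}
u^2=\sum_\rho\sum_{(\tau,\tau')\in\mathcal P_\rho}u_\tau u_{\tau'}.
\end{equation}

\subsection{A symmetric majorant}
The pieces $u_k$ do not respect the symmetry, so we majorize them by a function that does. Fix a large $C_1=C_1(d)$. Let $\mathcal B_N(\omega)$ be the class of $\psi\in C_c^\infty(B(\omega,C_1\delta))$ whose differentials satisfy $\|D^j\psi\|\leq\delta^{-j}$ for $0\leq j\leq N$. Define
\[
M_N(\omega,x):=\sup_{\psi\in\mathcal B_N(\omega)}|\E(\psi F)(x)|\qquad(\omega\in\sph{d-1},\ x\in\R^d).
\]
This function is lower semicontinuous, and $M_{N+1}\leq M_N$.

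\begin{lemma}\label{lem:M}
The following hold.
\begin{itemize}
\item[(i)] $M_N(g\omega,gx)=M_N(\omega,x)$ for $g\in G$.
\item[(ii)] $M_N(\omega,x+y)\lesssim(1+|y|_{\omega,\delta})^NM_N(\omega,x)$.
\item[(iii)] $(1+\delta J(x+\R\omega))M_{N+1}(\omega,x)\lesssim M_N(\omega,x)$ for $|x|\leq5R$.
\item[(iv)] $\int_{\omega^\perp}M_N(\omega,t\omega+y)^2\d y\lesssim\int_{B(\omega,C_1\delta)}|F|^2\d\sigma$ for $N\geq d$ and $t\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the symmetry of $F$.

For (ii), let $y^\perp$ be the projection of $y$ to $\omega^\perp$. On the sphere, $y\cdot\xi=y\cdot\omega+\Theta(\xi)$, where
\[
\Theta(\xi):=y^\perp\cdot(\xi-\omega)-\tfrac12(y\cdot\omega)|\xi-\omega|^2.
\]
On $B(\omega,C_1\delta)$ we have $\delta^j\|D^j\Theta\|\lesssim|y|_{\omega,\delta}$. So if $\psi\in\mathcal B_N(\omega)$, then $e^{i\Theta}\psi$ lies in $C(1+|y|_{\omega,\delta})^N\mathcal B_N(\omega)$.

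For (iii), let $X\in\mathfrak g$ with $\|X\|\leq1$, and let $\psi\in\mathcal B_{N+1}(\omega)$. The measure $F\sigma$ is invariant under the flow of $X$, so it annihilates $X\xi\cdot\nabla_\xi(e^{ix\cdot\xi}\psi)$. This means that
\[
i\delta(x\cdot X\omega)\,\E(\psi F)(x)=-\E(\tilde\psi F)(x),\qquad
\tilde\psi:=i\delta\,\big(x\cdot X(\xi-\omega)\big)\psi+\delta\,X\xi\cdot\nabla\psi.
\]
Since $\delta^2|x|\leq5$, we have $\tilde\psi\in C\mathcal B_N(\omega)$.

For (iv), write the cap $\sph{d-1}\cap B(\omega,C_1\delta)$ as a graph over $\omega^\perp$. Let $v$ be the extension of the restriction of $F$ to this cap, evaluated on $t\omega+\omega^\perp$. On that hyperplane, $\E(\psi F)$ is the convolution of $v$ with a kernel that is $O(\delta^{d-1}(1+\delta|y|)^{-d})$, uniformly in $\psi$. Apply Young's inequality and Plancherel's theorem.
\end{proof}

Write $M:=M_{2d}$, and define the weights
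\[
w_k(x):=\delta^{1-d}\int_{|\omega-\omega_k|\leq\delta}M(\omega,x)^2\d\sigma(\omega),\qquad w_\tau:=\sum_{k\in\tau}w_k.
\]
If $|\omega-\omega_k|\leq\delta$, then $\chi_k$ agrees on the sphere with an element of $C\mathcal B_{2d}(\omega)$. Together with Lemma~\ref{lem:M}(iv), this gives
\begin{equation}\label{eq:base}
|u_k|^2\lesssim w_k,\qquad\sum_k\int_{\R^d}w_kW\lesssim R\|F\|_2^2.
\end{equation}
By Lemma~\ref{lem:M}(ii), each $w_k$ is either positive everywhere or identically zero. In the latter case $u_k=0$, and we omit this index from all sums.

\subsection{Weighted decoupling}
We use the decoupling theorem \cite[Theorem~1.1]{BD} in the following standard form. Let $C_0,K\geq1$. Let $a_j\in\R^{d-1}$ satisfy $|a_j|\leq C_0$, with at most $C_0$ of them in any ball of radius $1/K$. If $h_j$ has Fourier support in
\[
\big\{\zeta:|\zeta'-a_j|\leq C_0K^{-1},\ \big|\zeta_d-|\zeta'|^2\big|\leq C_0K^{-2}\big\},
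\]
then, for every $\epsilon>0$,
\begin{equation}\label{eq:BD}
\Big\|\sum_jh_j\Big\|_{r_d}\leq C(d,C_0,\epsilon)K^\epsilon\Big(\sum_j\|h_j\|_{r_d}^2\Big)^{1/2}.
\end{equation}

\begin{proposition}\label{prop:dec}
Set $Q(\tau):=\int_{\R^d}|u_\tau|^{r_d}w_\tau^{1-r_d/2}W$. For every $\epsilon>0$, the sum over all cubes of side $\rho$ satisfies
\[
\sum_\tau Q(\tau)\lesssim_\epsilon\rho^\epsilon R\|F\|_2^2.
\]
\end{proposition}

It is essential that the loss is $\rho^\epsilon$ and not $R^\epsilon$.

\begin{proof}
Write $r=r_d$. For $b_j\geq0$ and $c_j>0$, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
\Big(\sum_jb_j^2\Big)^{r/2}\Big(\sum_jc_j\Big)^{1-r/2}\leq\sum_jb_j^rc_j^{1-r/2}.
\end{equation}
With Cauchy--Schwarz, it follows that splitting $\tau$ into $\ell$ subcubes $\tau_j$ gives
\begin{equation}\label{eq:triv}
Q(\tau)\leq\ell^{r/2}\sum_jQ(\tau_j).
\end{equation}
Let $K$ be a large power of $2$. Suppose that $\tau$ has side $\rho\geq K^2$ and that $t:=\rho\delta\leq1/K$. We claim that its subcubes $\tau_j$ of side $\rho/K$ satisfy
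\begin{equation}\label{eq:step}
Q(\tau)\leq C_\epsilon K^\epsilon\sum_jQ(\tau_j),
\end{equation}
with $C_\epsilon$ independent of $K$.

Set $|y|_\tau:=K^{-2}|y|_{\omega_\tau,t}$ and $\Box:=\{|y|_\tau\leq1\}$. If $|\omega-\omega_\tau|\lesssim t$, then
\[
|y|_{\omega,\delta}\lesssim\rho^{-1}|y|_{\omega_\tau,t}\leq|y|_\tau.
\]
By Lemma~\ref{lem:M}(ii), each of the weights $w\in\{w_\tau,w_{\tau_j},W\}$ therefore satisfies
\begin{equation}\label{eq:moderate}
w(x+y)\lesssim(1+|y|_\tau)^{4d}w(x)\qquad(x,y\in\R^d).
\end{equation}

Rotate so that $\omega_\tau=e_d$. The affine map $\xi\mapsto\zeta=(\xi'/t,2(1-\xi_d)/t^2)$ sends the Fourier support of $u_\tau$ to within $O(t^2)=O(K^{-2})$ of the paraboloid. It sends those of the $u_{\tau_j}$ to boundedly overlapping pieces of diameter $O(1/K)$. Let $\varphi$ be a Schwartz function with compact Fourier support and $|\varphi|\geq1$ on the unit ball. Multiplication by $\varphi(K^{-2}ty',K^{-2}t^2y_d)$ thickens these pieces by $O(K^{-2})$. So \eqref{eq:BD} gives, for every $x$ and any fixed $N$,
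\[
\int_\Box|u_\tau(x+y)|^r\d y\lesssim_\epsilon K^\epsilon\Big(\sum_jb_j^2\Big)^{r/2},\qquad
b_j^r:=\int_{\R^d}\frac{|u_{\tau_j}(x+y)|^r}{(1+|y|_\tau)^N}\d y.
\]
Multiply by $w_\tau(x)^{1-r/2}W(x)$ and apply \eqref{eq:Holder} with $c_j=w_{\tau_j}(x)$. Then use \eqref{eq:moderate} to move the weights inside the integrals. For $N$ large this yields
\[
\int_\Box\big(|u_\tau|^rw_\tau^{1-r/2}W\big)(x+y)\d y\lesssim_\epsilon K^\epsilon\sum_j\int_{\R^d}\frac{\big(|u_{\tau_j}|^rw_{\tau_j}^{1-r/2}W\big)(x+y)}{(1+|y|_\tau)^{d+1}}\d y.
\]
Integration in $x$ and division by $|\Box|$ give \eqref{eq:step}.

Now fix $K$ large enough that $C_\epsilon\leq K^\epsilon$, and subdivide repeatedly by the factor $K$ until the side is less than $K^2$. The condition $\rho\delta\leq1/K$ fails in at most two steps. We use \eqref{eq:triv} for those steps and for the final passage to unit cubes, and \eqref{eq:step} for the others. With \eqref{eq:base}, this gives $Q(\tau)\lesssim_\epsilon\rho^{2\epsilon}\sum_{k\in\tau}\int w_kW$, and then the proposition.
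\end{proof}

\subsection{The size of the weights}
Let $\tilde F$ be a second $G$-symmetric function. We mark the objects built from it with a tilde.

\begin{proposition}\label{prop:w}
Let $\|F\|_2=\|\tilde F\|_2=1$ and $H:=\delta^{d+m-2}$. Then
\[
\sup_{A^*}w_\tau\lesssim H,\qquad
\sum_{(\tau,\tau')\in\mathcal P_\rho}\int_{A^*}w_\tau\tilde w_{\tau'}\lesssim\rho^{-1}RH.
\]
\end{proposition}

\begin{proof}
On the oriented lines $L=y+\R\omega$ with $y\in\omega^\perp$ and $|y|\leq5R$, consider the measure
\[
\d\nu(L):=\delta^{1-d}M(\omega,y)^2\d y\d\sigma(\omega).
\]
It is $G$-invariant by Lemma~\ref{lem:M}(i). Set $j(L):=(1+\delta J(L))^{m-1}$. Applying part (iii) of that lemma $d$ times, and then part (iv), we find
\begin{equation}\label{eq:nu}
\int j(L)\d\nu(L)\lesssim1.
\end{equation}
Let $T_L:=\{x\in A^*:\dist(x,L)\leq\delta^{-1}\}$. Rescale by $R^{-1}$ and apply Lemma~\ref{lem:Haar} with $\eta=\delta+(J(L)+J(L'))/R$. This gives
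\[
\mu\{g:T_{gL}\cap T_{L'}\neq\emptyset\}\lesssim\delta^{m-1}j(L)j(L').
\]
Integrate in $L$, using \eqref{eq:nu} and the invariance of $\nu$. For every line $L'$, we obtain
\begin{equation}\label{eq:meet}
\nu\{L:T_L\cap T_{L'}\neq\emptyset\}\lesssim\delta^{m-1}j(L').
\end{equation}

Let $x\in A^*$. By Lemma~\ref{lem:M}(ii), $M(\omega,x)\lesssim M(\omega,y)$ whenever $x\in T_{y+\R\omega}$. The set of such $y\in\omega^\perp$ has measure $\simeq\delta^{1-d}$. Therefore
\begin{equation}\label{eq:wnu}
w_\tau(x)\lesssim\delta^{d-1}\,\nu\{L\in\mathcal L_\tau:x\in T_L\},
\end{equation}
where $\mathcal L_\tau$ is the set of lines whose direction is within $\delta$ of some $\omega_k$, $k\in\tau$. The first assertion follows from \eqref{eq:wnu} and \eqref{eq:meet} with $L'=\R x$, for which $j(L')=1$.

For the second, let $(\tau,\tau')\in\mathcal P_\rho$, $L\in\mathcal L_\tau$ and $L'\in\mathcal L_{\tau'}$. Then $|T_L\cap T_{L'}|\lesssim\rho^{-1}\delta^{-d-1}$. Indeed, this is trivial for bounded $\rho$, and for large $\rho$ the lines make an angle $\simeq\rho\delta$. The sets $\mathcal L_\tau\times\mathcal L_{\tau'}$ have bounded overlap. By \eqref{eq:wnu}, \eqref{eq:meet}, and \eqref{eq:nu} for $\tilde\nu$, the sum in question is
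\[
\lesssim\delta^{2(d-1)}\rho^{-1}\delta^{-d-1}\,(\nu\times\tilde\nu)\{(L,L'):T_L\cap T_{L'}\neq\emptyset\}
\lesssim\rho^{-1}\delta^{d+m-4}=\rho^{-1}RH.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Necessity follows from Proposition~\ref{prop:nec}. For $m=1$, sufficiency is the classical theorem. So let $2\leq m\leq d-1$, and keep the notation of \S\ref{sec:weights}. We must prove \eqref{eq:E} at $(r,s)=(r_G,2)$.

For $2\leq r\leq\infty$, $1\leq s\leq\infty$ and $\beta\in\R$, let $\mathbf B(r,s,\beta)$ be the statement that
\[
\Big\|\big(\|u_\tau\tilde u_{\tau'}\|_{L^{r/2}(A^*)}\big)_{(\tau,\tau')}\Big\|_{\ell^{r/2}(\mathcal P_\rho)}\lesssim\rho^{2\beta}R^{2\alpha(r,s)}\|F\|_s\|\tilde F\|_s
\]
for all $R$, $\rho$, all $G$-symmetric $F,\tilde F$, and each of the finitely many $\chi$. By the bilinear Riesz--Thorin theorem, the set of $(\frac1r,\frac1s,\beta)$ for which it holds is convex.

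\subsection{Reduction to a bilinear estimate}

\begin{lemma}\label{lem:bil}
If $\mathbf B(r,s,\beta)$ holds with $2\leq r\leq4$ and $\beta<0$, then so does \eqref{eq:D}.
\end{lemma}

\begin{proof}
The estimate is trivial for bounded $R$. For $(\tau,\tau')\in\mathcal P_\rho$, the product $h=u_\tau u_{\tau'}$ has Fourier support within $O(\rho\delta)$ of $2\omega_\tau$. Hence
\[
h=\Pi h=\Pi(\mathbf 1_{A^*}h)+\Pi(\mathbf 1_{\R^d\setminus A^*}h),
\]
where $\Pi$ is a multiplier as in \eqref{eq:orth}, with center $2\omega_\tau$ and $t=\rho\delta$. The kernel of $\Pi$ decays rapidly beyond the scale $t^{-1}\leq R^{1/2}$, and $|h|\lesssim\|F\|_1^2$. So the last term is $O(R^{-N}\|F\|_1^2)$ on $A_R$, for every $N$. By \eqref{eq:Whitney} and \eqref{eq:orth} with $v=r/2$,
\[
\|u\|_{L^r(A_R)}^2\lesssim\sum_\rho\rho^{2\beta}R^{2\alpha(r,s)}\|F\|_s^2+R^{-N}\|F\|_1^2.
\]
The sum over dyadic $\rho\geq1$ converges.
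\end{proof}

\subsection{The bilinear gain}

\begin{proposition}\label{prop:gain}
$\mathbf B(r,2,\beta)$ holds if $\frac{2(d+1)}d\leq r<r_d$ and $\beta>\frac1{r_d}-\frac1r$.
\end{proposition}

\begin{proof}
Normalize $\|F\|_2=\|\tilde F\|_2=1$. Set $\theta:=r/r_d<1$ and $\kappa:=\frac{\theta}{(d-1)(1-\theta)}$. The lower bound on $r$ says that $\kappa\geq1$. Since $\frac{r_d}2-1=\frac2{d-1}$,
\[
|u_\tau\tilde u_{\tau'}|^{r/2}=\big(|u_\tau|^{r_d}w_\tau^{1-r_d/2}\big)^{\theta/2}\big(|\tilde u_{\tau'}|^{r_d}\tilde w_{\tau'}^{1-r_d/2}\big)^{\theta/2}\big((w_\tau\tilde w_{\tau'})^\kappa\big)^{1-\theta}.
\]
Apply H\"older's inequality on $A^*\times\mathcal P_\rho$, noting that $W\simeq1$ on $A^*$. By Propositions~\ref{prop:dec} and~\ref{prop:w},
\[
\sum_{\mathcal P_\rho}\int_{A^*}|u_\tau\tilde u_{\tau'}|^{r/2}\lesssim_\epsilon(\rho^\epsilon R)^\theta\big(\rho^{-1}RH^{2\kappa-1}\big)^{1-\theta}=\rho^{\epsilon\theta-(1-\theta)}RH^{\frac r2-1}.
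\]
Finally, $RH^{\frac r2-1}=R^{r\alpha(r,2)}$ and $\frac{1-\theta}r=\frac1r-\frac1{r_d}$.
\end{proof}

\subsection{Conclusion of the proof}
We have $|u_\tau|\lesssim(\rho\delta)^{d-1}\|F\|_\infty$, and \eqref{eq:cap} gives $|u_\tau|\lesssim(\rho\delta)^{m-1}\|F\|_1$. Thus $\mathbf B(\infty,\infty,d-1)$ and $\mathbf B(\infty,1,m-1)$ hold.

Let $z_G:=(\frac1{r_G},\frac12)$. By \eqref{eq:order} and Proposition~\ref{prop:gain}, $\mathbf B$ holds with a fixed negative $\beta$ on an interval around $z_G$ in the line $s=2$. The points $(0,0)$ and $(0,1)$ lie on opposite sides of this line. By convexity, there are $c_0>0$ and an open disk $\mathcal N$ centered at $z_G$, both depending only on $d$ and $m$, such that
\begin{equation}\label{eq:disk}
\mathbf B(r,s,-c_0)\text{ holds, and }2<r<4,\ s<r,\quad\text{for all }(\tfrac1r,\tfrac1s)\in\mathcal N.
\end{equation}
Lemma~\ref{lem:bil} gives \eqref{eq:D} on $\mathcal N$. Lemma~\ref{lem:sum} then gives \eqref{eq:E} on $\mathcal N\cap\{\alpha=0\}$, and in particular at $z_G$. \qed

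\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

Choose $r\in(r_G,p']$ with $(\frac1r,\frac12)\in\mathcal N$. Then $\alpha(r,2)<0$. By \eqref{eq:D} and the bound $|\E F|\lesssim\|F\|_2$, the norm $\|\E F\|_{L^{p'}(|x|\geq R)}$ tends to $0$ as $R\to\infty$, uniformly over $G$-symmetric $F$ with $\|F\|_2\leq1$. These functions $\E F$ are also uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, $\E P_G:L^2\to L^{p'}$ is compact, and hence so is its adjoint.

A normalized maximizing sequence has a subsequence that converges weakly in $L^p$ to a $G$-symmetric $f$ with $\|f\|_p\leq1$. By compactness, the Fourier transforms converge in $L^2(\sph{d-1})$. So $f$ is a maximizer and $\|f\|_p=1$. Uniform convexity of $L^p$ makes the convergence strong. \qed

\section{Proof of Theorem \ref{thm:pq}}\label{sec:pq}

Part (i) is Proposition~\ref{prop:nec}. Part (ii) follows from the validity of \eqref{eq:E} on $\mathcal N\cap\{\alpha=0\}$, shown in \S\ref{sec:main}.

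For (iii), assume $\mathrm{RC}(d)$ and set $z_*:=(\frac1{r_*},\frac1{r_*})$. Since we may increase $r$ and $s$, it remains to prove \eqref{eq:E} at the points
\[
z=(1-\theta)z_G+\theta z_*,\qquad0<\theta<1.
\]
Let $z_1=(\frac1{r_1},\frac1{s_1})$ satisfy $r_*<r_1<4$ and $\frac{d+1}{r_1}+\frac{d-1}{s_1}=d-1$. Then $s_1<r_1$. Set $\beta_1:=(m-1)(\frac1{s_1}-\frac1{r_1})$, and note that $\alpha(r_1,s_1)=-\beta_1/2$. Apply $\mathrm{RC}(d)$ to each $u_\tau$, and then \eqref{eq:cap} to $|F|^{s_1}$. For cubes of side $\rho$, this gives
\[
\sum_\tau\|u_\tau\|_{r_1}^{r_1}\lesssim\sum_\tau\Big(\int_{|\omega-\omega_\tau|\leq C\rho\delta}|F|^{s_1}\d\sigma\Big)^{r_1/s_1}\lesssim(\rho\delta)^{\beta_1r_1}\|F\|_{s_1}^{r_1}.
\]
By Cauchy--Schwarz, $\mathbf B(r_1,s_1,\beta_1)$ holds.

As $r_1\to r_*$, we have $z_1\to z_*$ and $\beta_1\to0$. So we can choose $z_1$ such that $\theta\beta_1<(1-\theta)c_0$ and $z$ lies in the open disk $(1-\theta)\mathcal N+\theta z_1$. By \eqref{eq:disk} and convexity, $\mathbf B$ holds on this disk with a negative $\beta$. Also $2<r<4$ and $s<r$ there. Lemmas~\ref{lem:bil} and~\ref{lem:sum} give \eqref{eq:E} at $z$. \qed

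\section{Proof of Theorem \ref{thm:full}}\label{sec:full}

By \cite[Theorem~1.3]{MO}, the conditions \eqref{eq:Knapp} and \eqref{eq:HY} are necessary for the group $O(d-m)\times O(m)$ when $2\leq m\leq d/2$. In both cases $G$ has an invariant subspace of dimension $m\leq d/2$, so it is conjugate to a subgroup of that group. This proves necessity.

For sufficiency, set $r_m:=\frac{2m}{m-1}$. We prove \eqref{eq:E} in the ranges
\[
\text{(A)}\quad s=r',\ \ r_m<r\leq\infty,\qquad\qquad\text{(B)}\quad\alpha(r,s)=0,\ \ r_*<r<r_m,
\]
using the hypothesis $\mathrm{RC}$ only when $s>2$. Every other admissible pair is reached by increasing $r$ or $s$.

\subsection{Block-radial functions, range (A)}
Write $x=(x_1,\dots,x_n)$ with $x_j\in\R^{k_j}$. By stationary phase \cite[Chapter~VIII]{St93}, the Fourier transform of surface measure on $\sph{k_j-1}$, at distance $t\geq0$ from the origin, is
\begin{equation}\label{eq:Bessel}
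\Phi_j(t)=\sum_\pm e^{\pm it}b_j^\pm(t),\qquad|\partial^lb_j^\pm(t)|\lesssim_l(1+t)^{-\frac{k_j-1}2-l},
\end{equation}
with $b_j^\pm$ smooth on $\R$.

Splitting $F$ into $n$ symmetric pieces, we may assume that it is supported where $|\xi_j|^2\geq1/n$, for one fixed $j$. Let $\eta,z\in\R^{d-k_j}$ collect the remaining frequency and space variables. Then $F$ is a function $h(\eta)$, supported in $|\eta|^2\leq1-\frac1n$, and
\[
\E F(x_j,z)=\int e^{iz\cdot\eta}\,\Phi_j\big(|x_j|\sqrt{1-|\eta|^2}\big)h(\eta)(1-|\eta|^2)^{\frac{k_j-2}2}\d\eta.
\]
The Hausdorff--Young inequality gives $\|\E F(x_j,\cdot)\|_r\lesssim(1+|x_j|)^{-(k_j-1)/2}\|F\|_{r'}$. This belongs to $L^r(\R^{k_j})$, because $r>r_m\geq\frac{2k_j}{k_j-1}$.

\subsection{Block-radial functions, range (B)}
Set $\gamma:=\frac12-\frac1r$ and $\kappa:=\frac1s-\frac1r$. Range (B) is described by
\[
2d\gamma-(d-m)\kappa=1,\qquad0<\kappa<2\gamma<1.
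\]
It follows that
\begin{equation}\label{eq:theta}
\theta:=1-2n\gamma+(n-1)\kappa=(d-n)(2\gamma-\kappa)+(m-1)\kappa
\end{equation}
lies in $(0,1)$. Define $(r_0,s_0)$ by
\[
(\tfrac1r,\tfrac1s)=\theta(\tfrac12,\tfrac12)+(1-\theta)(\tfrac1{r_0},\tfrac1{s_0}).
\]
The first expression for $\theta$ gives $\frac{n+1}{r_0}+\frac{n-1}{s_0}=n-1$. The inequalities $0<\kappa<2\gamma$ then give $\frac{2n}{n-1}<r_0<\infty$. Moreover, $s_0\leq2$ exactly when $s\leq2$. Hence the extension operator $\E_n$ of $\sph{n-1}$ maps $L^{s_0}$ to $L^{r_0}(\R^n)$. This follows from the Stein--Tomas inequality if $s\leq2$, and from $\mathrm{RC}(n)$ otherwise.

Write $F(\xi)=F_0(|\xi_1|,\dots,|\xi_n|)$ and $y_j=|x_j|$. Let $\sph{n-1}_+$ be the part of $\sph{n-1}$ with positive coordinates. In polar coordinates,
\[
\E F(x)=\int_{\sph{n-1}_+}F_0(\omega)\prod_j\Phi_j(y_j\omega_j)\,\omega_j^{k_j-1}\d\sigma(\omega),\qquad
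\|F\|_s^s\simeq\int_{\sph{n-1}_+}|F_0|^s\prod_j\omega_j^{k_j-1}\d\sigma.
\]
For dyadic numbers $R_j\geq1$ and $t_j\leq1$, consider the \emph{piece} of this operator obtained by restricting to
\[
R_j/2<y_j\leq R_j\quad(0\leq y_j\leq1\text{ if }R_j=1),\qquad t_j/2<\omega_j\leq t_j\qquad(1\leq j\leq n).
\]
Set
\[
T_j:=R_j/t_j,\qquad\lambda_j:=R_jt_j,\qquad T:=\min_jT_j\geq1.
\]

Let $h$ be supported in the above set of $\omega$, and let $D:=\prod_j[-R_j,R_j]$. Plancherel's theorem on the hyperplanes where $y_j$ is constant gives $\|\E_nh\|_{L^2(D)}^2\lesssim T_j\|h\|_2^2$, for each $j$. Interpolating with the $L^{s_0}\to L^{r_0}$ bound, we get
\begin{equation}\label{eq:box}
\|\E_nh\|_{L^r(D)}\lesssim T^{\theta/2}\|h\|_s.
\end{equation}
As a function of $(y_j/R_j,\omega_j/t_j)$, the symbol $b_j^\pm(y_j\omega_j)$ has all derivatives $O((1+\lambda_j)^{-(k_j-1)/2})$ near the relevant rectangle. After a smooth cutoff, a Fourier expansion writes it as an absolutely convergent sum of products of a unimodular function of $y_j$ and one of $\omega_j$. By \eqref{eq:Bessel} and \eqref{eq:box}, the norm of the piece from $L^s(\sph{d-1})$ to $L^r(\R^d)$ is therefore
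\[
\lesssim T^{\frac\theta2}\prod_j\Big(R_j^{\frac1r}t_j^{1-\frac1s}(1+\lambda_j)^{-\frac12}\Big)^{k_j-1}
=T^{\frac\theta2}\prod_j\Big(T_j^{-\frac{2\gamma-\kappa}2}\frac{\lambda_j^{(1-\kappa)/2}}{(1+\lambda_j)^{1/2}}\Big)^{k_j-1}.
\]
Every nonzero piece has an index $i$ with $t_i\geq n^{-1/2}$; fix one. Then $\lambda_i\gtrsim T_i\geq T$, so the factor involving $\lambda_i$ is $O(T^{-(m-1)\kappa/2})$. We now use $\sum_j(k_j-1)=d-n$ and the second expression in \eqref{eq:theta}. For some $c>0$, the norm of the piece is
\begin{equation}\label{eq:piece}
\lesssim\prod_j(T/T_j)^c\prod_{j\neq i}\min\{\lambda_j,\lambda_j^{-1}\}^c.
\end{equation}

Sort the pieces into classes according to the values of $i$, of $t_i$, of all the ratios $T_j/T$, and of $\lambda_j$ for $j\neq i$. Within a class, a piece is determined by $T$. For $j\neq i$, both $R_j=(T_j\lambda_j)^{1/2}$ and $t_j=(\lambda_j/T_j)^{1/2}$ are strictly monotone in $T$. So distinct pieces in a class involve disjoint sets of $y$ and disjoint sets of $\omega$. Since $s<r$, their sum also obeys \eqref{eq:piece}. There are $O(1)$ choices of $(i,t_i)$, and \eqref{eq:piece} is summable over the remaining dyadic parameters. This completes case (a).

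\subsection{Tori}
Here $m=2$ and $r_m=4$. The weights of $G$ are nonzero, so we can choose an invertible $X\in\mathfrak g$ with $e^{2\pi X}=I$. Let $\psi(z)=\int\varphi(t)e^{itz}\d t$, where $\varphi$ is smooth, has integral $1$, and is supported in a small interval about $0$. For $\lambda\geq1$, set
\begin{align*}
\E^\lambda F(x)&:=\int e^{ix\cdot\omega}\psi\Big(\frac{x\cdot X^2\omega}\lambda\Big)F(\omega)\d\sigma(\omega)\\
&=\iint e^{ix\cdot(I+tX^2)\omega}\lambda\varphi(\lambda t)F(\omega)\d\sigma(\omega)\d t.
\end{align*}
Since $X^2\omega\cdot\omega<0$, the map $(\omega,t)\mapsto(I+tX^2)\omega$ is a diffeomorphism onto a neighborhood of the sphere for small $|t|$. Plancherel's theorem gives $\|\E^\lambda F\|_2\lesssim\lambda^{1/2}\|F\|_2$.

For $G$-symmetric $F$, we may replace the kernel of $\E-\E^\lambda$ by its average
\[
\frac1{2\pi}\int_0^{2\pi}e^{i\Theta(t)}\big(1-\psi(\Theta''(t)/\lambda)\big)\d t,\qquad\Theta(t):=x\cdot e^{tX}\omega.
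\]
The phase is a trigonometric polynomial of bounded degree. So for $l\in\Z$, the set where $2^l\leq|\Theta''|/\lambda<2^{l+1}$ is a union of $O(1)$ intervals on which $\Theta''$ is monotone. On each of them, the amplitude has size and total variation $O(\min\{1,2^l\})$. By van der Corput's lemma \cite[Chapter~VIII, \S1.2]{St93}, the average is
\[
\lesssim\sum_l\min\{1,2^l\}(2^l\lambda)^{-1/2}\lesssim\lambda^{-1/2}.
\]

Let $U\subset\sph{d-1}$ and $\Omega\subset\R^d$ have finite measure, and put $V:=\sigma(U)|\Omega|$. The two bounds give
\[
\int_\Omega|\E P_G\mathbf 1_U|\lesssim\lambda^{1/2}V^{1/2}+\lambda^{-1/2}V.
\]
Take $\lambda=V^{1/2}$ if $V\geq1$, and use the trivial bound $V$ otherwise. In both cases the integral is $O(V^{3/4})$. Thus $\E P_G$ maps $L^{4/3,1}$ to $L^{4,\infty}$. Marcinkiewicz interpolation with the $L^1\to L^\infty$ bound gives (A), and with Theorem~\ref{thm:main} it gives (B) for $s\leq2$. The rest of (B) is contained in Theorem~\ref{thm:pq}(iii). \qed

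\begin{remark}\label{rem:irr}
The conditions \eqref{eq:HY} are not necessary for every group. Let $G=SO(3)$ act irreducibly on $\R^7$, the space of harmonic cubic forms. Zonal harmonics have two-dimensional orbits, and no nonzero orbit is smaller, so $m=3$. For unit vectors $x$ and $\omega$, the analytic function $g\mapsto x\cdot g\omega$ has mean zero and does not vanish identically. By compactness and \cite[Chapter~VIII, Proposition~5]{St93}, there is $c>0$ such that
\[
\Big|\int_Ge^{-ix\cdot g\omega}\d\mu(g)\Big|\lesssim(1+|x|)^{-c}\qquad(x\in\R^7,\ \omega\in\sph6).
\]
By H\"older's inequality, \eqref{eq:R} holds on $G$-symmetric functions with $q=\infty$ and some $p>1$. The group $O(3)\times O(4)$ has the same $d$ and $m$, but for it $q=\infty$ forces $p=1$.
\end{remark}

\end{document}
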